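\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}

\title{Exact and asymptotic enumeration of unrestricted binary phylogenetic networks with any number of reticulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $|\cP_{\ell,k}|$ of rooted binary phylogenetic networks with $\ell$ labelled leaves, $k$ reticulations and no parallel edges has been known exactly for $k\le5$ and asymptotically for $k=o(\sqrt\ell)$. We remove both restrictions. Passing to the quotient of a network by an automorphism and deleting one leaf at a time gives a five-term linear recursion that determines $|\cP_{\ell,k}|$ for all $\ell$ and $k$, and a closed form in $\ell$ for each $k$. We then prove a single explicit asymptotic formula for $|\cP_{\ell,k}|$ that holds uniformly as $\ell+k\to\infty$, with no condition on the relative size of $\ell$ and $k$. It involves the Laplace transform of the Brownian excursion area and the Airy function. With the same uniformity, the proportion of tree-child networks is $e^{-2k^2/\ell}+o(1)$, and the probability of a nontrivial automorphism is determined to leading order. The known law $k(k-1)/(4\ell^3)$ for this probability holds precisely when $k=o(\ell)$.
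\end{abstract}

\section{Introduction}\label{sec:intro}

Phylogenetic networks extend evolutionary trees by allowing lineages to merge, at vertices called reticulations. The basic enumeration problem asks for the size of the set $\cP_{\ell,k}$ of rooted binary networks with $\ell$ labelled leaves and $k$ reticulations. In the unrestricted class neither parameter bounds the other, and a network may have nontrivial automorphisms that fix all its leaves.

Exact counts have been obtained for one value of $k$ at a time, beginning with Zhang \cite{Zhang19} and Mansouri \cite{Mansouri22} and reaching $k=4$ in the work of Yu and Zhang \cite{YZ4}. Batle \cite{Batle} split $|\cP_{\ell,k}|$ into a count weighted by the inverse order of the automorphism group and a remainder, the defect. He gave a recursion for the weighted count and a second one for networks with an involution, and so obtained $|\cP_{\ell,5}|$. Automorphisms of order four appear at $k=6$, and he left open the extension to automorphisms of arbitrary order. For the subclass of tree-child networks an exact formula was conjectured by Pons and Batle \cite{PB} and proved by Lin, Liu, Liu, Liu and Xin \cite{Lin}.

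Asymptotically, Yu and Zhang \cite{YZasym} determined $|\cP_{\ell,k}|$ for $k=o(\sqrt\ell)$, where almost all networks are tree-child. Batle \cite{Batle} found further terms in that range, and the probability of a nontrivial automorphism for $k\le\ell^{1/100}$. For vertex-labelled networks with $m$ vertices, McDiarmid, Semple and Welsh \cite{MSW} proved the estimate $2^{(3/2)m\log_2m+O(m)}$. More is known about tree-child networks. Pons Viver \cite{PVa} treated $k=O(\sqrt\ell)$ by means of the Brownian excursion area. He and, independently, Maci\'a and Stufler \cite{MS} obtained precise asymptotics at and near the maximal number of reticulations, sharpening a result of Fuchs, Yu and Zhang \cite{FYZ}.

This paper solves the exact problem for every $k$. Theorem~\ref{thm:W} expresses the weighted count as a single sum of Pons--Batle numbers. Theorem~\ref{thm:rec} is a recursion for $|\cP_{\ell,k}|$ itself, which accounts for automorphisms of all orders at once.

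We also solve the first-order asymptotic problem over the whole range of the parameters. Let $B$ be the area under a standard Brownian excursion, let $a_1>a_2>\cdots$ be the zeros of the Airy function $\Ai$, and put
\begin{equation}\label{eq:PhiPsi}
\Phi(\lambda)=\EE\,e^{-\lambda B},\qquad
\Psi(\xi)=2\sqrt\pi\,\xi^{1/4}\,e^{\frac23\xi^{3/2}+a_1\xi^{1/2}}\Ai(a_1+\xi).
\end{equation}
The function $\Psi$ is positive on $(0,\infty)$ and tends to $1$ at infinity. For $\ell\ge1$ and $k\ge0$ set
\begin{equation}\label{eq:params}
n=\ell+k,\qquad \delta=\frac{2}{\sqrt{9+12k/\ell}-1}\in(0,1],\qquad
\lambda=\sqrt{2\ell}\;\frac{1-\delta}{\delta},\qquad \xi=\frac{\ell}{(3n)^{1/3}},
\end{equation}
and
\begin{equation}\label{eq:S}
S(\ell,k)=\frac{\sqrt2\,e^{-\ell-2k}}{k!}\Bigl(\frac{2\ell}{\delta^2}\Bigr)^{\ell+2k-1}\Bigl(\frac{1+2\delta}{6}\Bigr)^{k}\sqrt{\frac{1+2\delta}{\delta(2+\delta)}}\;\Phi(\lambda)\,\Psi(\xi).
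\end{equation}
Our main result, Theorem~\ref{thm:main}, states that
\[
|\cP_{\ell,k}|\sim e^{-(1-\delta^2)/4}\,S(\ell,k)\qquad\text{uniformly as }\ell+k\to\infty .
\]
Two of its ingredients are due, in equivalent forms, to Pons Viver: the interpretation of the Pons--Batle numbers by networks with parallel edges \cite{PVb}, and their expression through $\Phi$ \cite{PVa}. We include short independent proofs of both. The new steps are the estimate of these numbers over the whole range between the two ends treated in \cite{PVa,MS}, the removal of parallel edges, and the uniform control of automorphisms.

The paper is organised as follows. Section~\ref{sec:weighted} evaluates the weighted count. Section~\ref{sec:rec} proves the exact recursion, and Section~\ref{sec:check} compares the results with published values. Section~\ref{sec:asym} estimates the weighted count and Section~\ref{sec:sym} the defect. Section~\ref{sec:main} combines them and derives the consequences. Section~\ref{sec:concl} concludes, and Appendix~\ref{app} proves an identity for $\Phi$.

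\section{The weighted count}\label{sec:weighted}

\begin{definition}
A multinetwork is a finite acyclic directed multigraph with one root, $\ell\ge1$ leaves labelled by $1,\dots,\ell$, tree nodes and reticulations. Their in- and out-degrees are $(0,1)$, $(1,0)$, $(1,2)$ and $(2,1)$, respectively. A network is a multinetwork without parallel edges. Isomorphisms act on vertices and edges and preserve the leaf labels. The set of isomorphism classes of networks with $\ell$ leaves and $k$ reticulations is $\cP_{\ell,k}$.
\end{definition}

A multinetwork with $k$ reticulations has $\ell+k-1$ tree nodes and $2\ell+3k-1$ edges. Parallel edges occur only as a \emph{parallel pair} from a tree node to a reticulation, and distinct parallel pairs have no common vertex.

The \emph{weighted number} of a class of objects is the sum of $1/|\Aut|$ over its isomorphism classes. We use two rules. A reversible construction compatible with isomorphisms preserves weighted numbers. If each object $X$ can be given some additional structure in $f(X)$ ways, then the enriched objects have weighted number $\sum_Xf(X)/|\Aut(X)|$, by the orbit--stabiliser theorem.

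Let $w_k(\ell)$ and $W_k(\ell)$ be the weighted numbers of multinetworks and of networks with $\ell$ leaves and $k$ reticulations. As in \cite{Batle}, the defect is $D_k(\ell)=|\cP_{\ell,k}|-W_k(\ell)$.

The Pons--Batle numbers are defined by $c_{0,0}=1$, by $c_{m,k}=0$ unless $0\le k\le m$, and otherwise by
\begin{equation}\label{eq:c}
c_{m,k}=c_{m,k-1}+(2m+k-1)\,c_{m-1,k}.
\end{equation}
The next lemma is equivalent to the enumerative content of \cite[Prop.~3.1]{PVb}. Its proof is the model for Section~\ref{sec:rec}.

\begin{lemma}\label{lem:w}
For $\ell\ge1$ and $k\ge0$ one has $w_k(\ell)=2^{-k}c_{\ell+k-1,k}$.
\end{lemma}

\begin{proof}
We have $w_0(1)=1$, and we set $w_k(0)=w_{-1}(\ell)=0$. Let $(\ell,k)\ne(1,0)$. If the parent of leaf $\ell$ is a tree node, delete the leaf and suppress the parent. This gives a multinetwork with $\ell-1$ leaves in which one of the $2\ell+3k-3$ edges is distinguished. If the parent is a reticulation, order its two in-edges, delete it together with the leaf, and let these edges end in new leaves $\ell$ and $\ell+1$. Both operations are reversible, so
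\begin{equation}\label{eq:wrec}
w_k(\ell)=(2\ell+3k-3)\,w_k(\ell-1)+\tfrac12\,w_{k-1}(\ell+1).
\end{equation}
Multiplied by $2^k$, this is \eqref{eq:c} with $m=\ell+k-1$.
\end{proof}

\begin{theorem}\label{thm:W}
For $\ell\ge1$ and $k\ge0$,
\begin{equation}\label{eq:W}
W_k(\ell)=2^{-k}\sum_{j=0}^k(-1)^j\binom{2\ell+3k-2j-2}{j}c_{\ell+k-j-1,\,k-j}.
\end{equation}
\end{theorem}

\begin{proof}
Distinguish $j$ parallel pairs of a multinetwork, order the two edges of each, and contract each pair to a point. The result is a multinetwork with $k-j$ reticulations that carries $j$ unlabelled points on its $E=2\ell+3(k-j)-1$ edges. The points can be distributed in $\binom{E+j-1}{j}$ ways. Hence multinetworks with $j$ distinguished parallel pairs have weighted number $2^{-j}\binom{E+j-1}{j}w_{k-j}(\ell)$. Inclusion--exclusion and Lemma~\ref{lem:w} give \eqref{eq:W}.
\end{proof}

\section{The leaf-removal recursion}\label{sec:rec}

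As in \cite{Batle}, we regard $|\cP_{\ell,k}|$ as the weighted number of pairs $(N,\sigma)$ with $\sigma\in\Aut(N)$. We count such pairs through their quotients, a method familiar from Liskovets's enumeration of maps \cite{Liskovets} and from voltage graphs \cite{GT}. The names splitter and seam are taken from \cite{Batle}.

\begin{definition}
A levelled structure is a finite acyclic directed multigraph whose edges carry levels in $\{0,1,2,\dots\}$. It has one root, whose edge has level $0$, and labelled leaves. The level of a leaf is that of its edge. Every other vertex is of one of the five kinds in Table~\ref{tab:kinds}. The weight $\mu(Q)$ of a structure $Q$ is the product of the weights of these vertices, and its cost is the sum of their costs. Isomorphisms preserve levels and leaf labels.
\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
kind & levels of in-edges & levels of out-edges & weight & cost\\
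\midrule
tree node & $i$ & $i,\ i$ & $1$ & $0$\\
reticulation & $i,\ i$ & $i$ & $2^i$ & $2^i$\\
splitter & $i$ & $i+1$ & $1/2$ & $0$\\
seam & $i+1$ & $i$ & $1$ & $2^i$\\
mark & $i$ & $i$ & $-1$ & $2^i$\\
\bottomrule
\end{tabular}
\caption{The internal vertices of a levelled structure; $i\ge0$ is arbitrary.}
\label{tab:kinds}
\end{table}

Consider a triple $(M,\sigma,Z)$, where $M$ is a multinetwork with $\ell$ leaves and $k$ reticulations, $\sigma\in\Aut(M)$, and $Z$ is a $\sigma$-invariant set of parallel pairs. Contract each pair in $Z$ to a vertex, and then identify the vertices and the edges in each orbit of $\sigma$. We call the result the quotient of the triple.

Suppose that a vertex has an orbit of length $m$. A single in-edge or out-edge at this vertex also has an orbit of length $m$. Two in-edges, or two out-edges, are either fixed or exchanged by $\sigma^m$. They then lie in two orbits of length $m$ or in one orbit of length $2m$, respectively. Since the root edge is fixed, all orbit lengths are powers of two. Give an edge orbit of length $2^i$ the level $i$.

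An orbit of tree nodes now becomes a tree node or a splitter. An orbit of reticulations becomes a reticulation or a seam, and an orbit of pairs in $Z$ becomes a mark. A directed cycle in the quotient would lift to an infinite walk in $M$, so there is none. The quotient is therefore a levelled structure of cost $k$ with $\ell$ leaves, all of level $0$. Let $\mathcal Q_{\ell,k}$ be the set of isomorphism classes of such structures.

\begin{lemma}\label{lem:lift}
For $Q\in\mathcal Q_{\ell,k}$, the weighted number of triples with quotient isomorphic to $Q$ is $|\mu(Q)|/|\Aut(Q)|$.
\end{lemma}

\begin{proof}
We first count triples together with an identification of their quotient with $Q$. Cut every uncontracted edge into two half-edges. The piece above a vertex $x$ of $Q$ is an orbit of vertices with their half-edges, and with the contracted edges if $x$ is a mark. Above each half-edge of $Q$ of level $j$ lies one $\sigma$-cycle of length $2^j$. An isomorphism of pieces must commute with $\sigma$ and respect the half-edges of $Q$.

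Let $i(x)$ be the largest level at $x$. If $x$ is not a mark, the piece is unique up to isomorphism. An automorphism of it is determined by the image of one half-edge in a longest cycle, and every image in that cycle occurs. So the piece has $2^{i(x)}$ automorphisms. If $x$ is a mark, there are two pieces, according as $\sigma^{2^{i(x)}}$ fixes or exchanges the two edges of a pair. Each has $2^{i(x)+1}$ automorphisms. In all cases the pieces above $x$ have weighted number $2^{-i(x)}$.

Above an edge of level $j$, two cycles of length $2^j$ are glued by one of the $2^j$ bijections that commute with $\sigma$. Every choice of gluings gives an acyclic graph, because $Q$ is acyclic. Two choices give isomorphic triples over $Q$ exactly when they differ by automorphisms of the pieces. The weighted number is thus
\[
\prod_{\text{edges }f}2^{\operatorname{level}(f)}\prod_{\text{vertices }x}2^{-i(x)}.
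\]
Assigning the factor of each edge to its head leaves $2^i$ at a reticulation of level $i$, $\frac12$ at a splitter, and $1$ at every other vertex. The product is $|\mu(Q)|$. Forgetting the identification divides it by $|\Aut(Q)|$.
\end{proof}

\begin{proposition}\label{prop:burnside}
For $\ell\ge1$ and $k\ge0$,
\begin{equation}\label{eq:burnside}
|\cP_{\ell,k}|=\sum_{Q\in\mathcal Q_{\ell,k}}\frac{\mu(Q)}{|\Aut(Q)|}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift} the right-hand side equals
\[
\sum_M\frac1{|\Aut(M)|}\sum_{\sigma\in\Aut(M)}\sum_Z(-1)^{\text{number of $\sigma$-orbits in }Z}.
\]
The innermost sum is $1$ if $M$ has no parallel pair and $0$ otherwise. So every network contributes $1$, and the other multinetworks contribute $0$.
\end{proof}

For finitely supported sequences $\bm=(m_i)_{i\ge0}$ and $\be=(e_i)_{i\ge0}$, let $A_k(\bm,\be)$ be the sum of $\mu(Q)/|\Aut(Q)|$ over the levelled structures of cost $k$ with $m_i$ leaves and $e_i$ edges of level $i$. The leaves of level $i$ are labelled by $1,\dots,m_i$. The sum is zero if $\bm=0$, or if $k$ or an entry of $\bm$ or $\be$ is negative. Let $\ep_i$ be the $i$th unit sequence.

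\begin{theorem}\label{thm:rec}
For all $\ell\ge1$ and $k\ge0$,
\begin{equation}\label{eq:total}
|\cP_{\ell,k}|=\sum_{\be\,:\ \sum_i2^ie_i<2\ell+3k}A_k(\ell\ep_0,\be).
\end{equation}
One has $A_0(\ep_0,\ep_0)=1$. For all other arguments, and any $i$ with $m_i\ge1$,
\begin{equation}\label{eq:rec}
\begin{aligned}
A_k(\bm,\be)={}&(e_i-2)\,A_k(\bm-\ep_i,\be-2\ep_i)+2^{i-1}A_{k-2^i}(\bm+\ep_i,\be-\ep_i)\\
&+\tfrac12A_k(\bm-\ep_i+\ep_{i-1},\be-\ep_i)+A_{k-2^i}(\bm-\ep_i+\ep_{i+1},\be-\ep_i)\\
&-A_{k-2^i}(\bm,\be-\ep_i),
\end{aligned}
\end{equation}
where the third term is omitted for $i=0$. These relations compute $|\cP_{\ell,k}|$ in $n^{O(\log n)}$ arithmetic operations, where $n=\ell+k\ge2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift} every $Q\in\mathcal Q_{\ell,k}$ is a quotient of a multinetwork with $2\ell+3k-1$ edges. Hence $\sum2^ie_i<2\ell+3k$, and \eqref{eq:total} is Proposition~\ref{prop:burnside}.

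For \eqref{eq:rec}, consider the parent of the leaf of level $i$ with label $m_i$. It is the root only in the structure consisting of one edge. If it is a tree node, delete the leaf and suppress the parent; one of the remaining $e_i-2$ edges of level $i$ becomes distinguished. If it is a reticulation, order its in-edges and let them end in two new leaves, as in Lemma~\ref{lem:w}; this gives the factor $2^i\cdot\frac12$. If it is a splitter, a seam or a mark, delete the leaf and make the parent the last leaf of level $i-1$, $i+1$ or $i$, respectively. These reversible operations give the five terms in order.

Every term has fewer edges than the left-hand side, so the recursion terminates. Only states with $m_i\le e_i\le3n/2^i$ and cost at most $k$ are needed. Their number is at most $(k+1)\prod_{2^i\le3n}(3n/2^i+1)^2=n^{O(\log n)}$.
\end{proof}

A reduction to kernels, in the manner of Wright \cite{Wright}, turns the recursion into a closed form for each $k$.

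\begin{corollary}\label{cor:closed}
For every $k\ge1$ there are rational numbers $g_{k,j}$ such that
\[
|\cP_{\ell,k}|=\sum_{j=1-4k}^{k}g_{k,j}\prod_{i=0}^{\ell-1}(2i-j)\qquad(\ell\ge1).
\]
They are obtained from the values of \eqref{eq:total} with $\ell<5k$ by solving a triangular linear system.
\end{corollary}

\begin{proof}
Let $u=\sqrt{1-2x}$, so that binary trees have exponential generating function $1-u$. In $Q\in\mathcal Q_{\ell,k}$ call an edge pendant if its head and all descendants of its head are tree nodes or leaves. Each maximal tree of pendant edges hangs from a tree node or from a vertex of positive cost. Delete the trees of the first type and suppress their parents. Replace each tree of the second type by a leaf.

The resulting kernel has the same weight and cost as $Q$. It has $h\le k$ leaves, and $e\le h+3k-1$ edges of level $0$ that do not end in a leaf. Thus there are finitely many kernels. One recovers $Q$ by replacing the leaves by trees and attaching a sequence of trees along each of the $e$ edges. By \eqref{eq:burnside}, the series $G(x)=\sum_{\ell\ge1}|\cP_{\ell,k}|x^\ell/\ell!$ is a rational linear combination of the functions $(1-u)^hu^{-e}$.

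Hence $G=\sum_{j=1-4k}^kg_{k,j}u^j$, and $\ell!\,[x^\ell]u^j$ is the stated product. Finally, $u^{4k-1}G$ is a polynomial of degree less than $5k$ in $1-u=x+O(x^2)$. It is therefore determined triangularly by the first $5k$ coefficients of $G$.
\end{proof}

\section{Comparison with the published counts}\label{sec:check}

The evaluations in this section were made by hand and are not used in any proof. Recursion \eqref{eq:c} gives $c_{m,m}=1,1,7,106,2575,87595,3864040$ for $m=0,\dots,6$. Formula \eqref{eq:W} then yields, for example,
\[
W_5(1)=\tfrac1{32}\,(87595-13\cdot2575+55\cdot106-84\cdot7+35-1)=\tfrac{14849}{8}.
\]
This value, and likewise $W_3(1)=\frac{33}4$, $W_4(1)=\frac{423}4$ and $W_5(2)=85448$, agree with \cite{Batle}.

Table~\ref{tab:check} evaluates \eqref{eq:burnside} for one leaf. The totals for $k\le5$ are those reported in \cite{Batle}. The total for $k=6$ is an integer, as it must be; it has not been checked by exhaustive enumeration.

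\begin{table}[ht]
\centering
\begin{tabular}{crrrrrrrr}
\toprule
$k$ & $j=0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $|\cP_{1,k}|$\\
\midrule
3 & $-3$ & $18$ & $-49$ & $106$ & & & & $9$\\
4 & $5$ & $-44$ & $268$ & $-1060$ & $2575$ & & & $109$\\
5 & $-3$ & $51$ & $-794$ & $7298$ & $-33475$ & $87595$ & & $1896$\\
6 & $5$ & $-192$ & $3262$ & $-34320$ & $279765$ & $-1401520$ & $3864040$ & $42360$\\
\bottomrule
\end{tabular}
\caption{The contribution to $2^k|\cP_{1,k}|$ of the levelled structures with $j$ vertices of the kind reticulation.}
\label{tab:check}
\end{table}

\section{Asymptotics of the weighted count}\label{sec:asym}

From now on $n=\ell+k$. The letters $K$ and $\gamma$ denote positive absolute constants whose values may differ between occurrences. A statement holds \emph{uniformly} if it holds along every sequence of pairs $(\ell,k)$ with $n\to\infty$. In proving such a statement we may pass to subsequences.

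\subsection{The Brownian excursion area}

We use two classical facts; see Janson \cite{Janson}. The standard excursion has the law of the norm of a three-dimensional Brownian bridge, and
\begin{equation}\label{eq:spectral}
\Phi(z)=\sqrt{2\pi}\,z\sum_{j\ge1}\exp\bigl(2^{-1/3}a_jz^{2/3}\bigr)\qquad(z>0)
\end{equation}
\cite[Eq.~(80)]{Janson}. Since $|a_j|\asymp j^{2/3}$, this identity extends analytically to $\re z>0$. There the first term dominates as $|z|\to\infty$, also after differentiation.

Let $\chi_n$ be the norm of a standard Gaussian vector in $\mathbb R^{2n-1}$, and put $\Phi_n(\omega)=\EE\,\Phi(\chi_n\omega)$.

\begin{lemma}\label{lem:Phi}
(i) The function $\Phi_n$ is analytic for $|\omega|^2<\frac72$, where $|\Phi_n(\omega)|\le K(1-\frac27|\omega|^2)^{1/2-n}$.

(ii) There is a closed sector $\Sigma$ with vertex $0$ around the positive axis in which $\Phi$ has no zeros and
\begin{equation}\label{eq:lip}
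|\log\Phi(z')-\log\Phi(z)|\le K\,|z'-z|\,(1+|z|)^{-1/3}\qquad(z,z'\in\Sigma).
\end{equation}

(iii) Uniformly for $\omega\in\Sigma$ with $|\omega|\le\sqrt3$, one has $\Phi_n(\omega)=\Phi(\sqrt{2n}\,\omega)\,(1+O(n^{-1/6}))$.
\end{lemma}

\begin{proof}
For (i) we argue as in \cite{PVa}. Each coordinate of the bridge has variance at most $\frac14$, so Jensen's inequality gives $\EE e^{7B^2/4}\le8^{3/2}$. Since $|z|B\le\frac74B^2+\frac17|z|^2$, the function $\Phi$ is entire and $|\Phi(z)|\le Ke^{|z|^2/7}$. Now use $\EE e^{t\chi_n^2}=(1-2t)^{1/2-n}$.

For (ii), in a narrow sector $\Phi\neq0$ and $|\Phi'(z)/\Phi(z)|\le K(1+|z|)^{-1/3}$. For large $|z|$ this follows from \eqref{eq:spectral}, and for bounded $|z|$ from the positivity of $\Phi$ on $[0,\infty)$. Integrate along the segment from $z$ to $z'$, on which $|(1-t)z+tz'|\ge\frac12(1-t)|z|$.

For (iii), inequality \eqref{eq:lip} gives
\[
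|\log\Phi(\chi_n\omega)-\log\Phi(\sqrt{2n}\,\omega)|\le Kn^{-1/6}\,|\chi_n-\sqrt{2n}|.
\]
By Gaussian concentration, $\EE e^{|\chi_n-\sqrt{2n}|}\le K$. Taking expectations proves the claim.
\end{proof}

\subsection{A coefficient formula}

Put
\[
p(v)=1-2v+\tfrac43v^2,\qquad \omega(v)=\frac{2v}{\sqrt{p(v)}},\qquad H_n(v)=p(v)^{1/2-n}\,\Phi_n(\omega(v)).
\]
For $0\le r\le\frac12$ and $y=1-\cos\theta$, direct expansion gives
\begin{equation}\label{eq:modp}
|p(re^{i\theta})|^2=p(r)^2+\tfrac43r(1-2r)(3-2r)\,y+\tfrac{16}3r^2y^2.
\end{equation}
Hence $|p|\ge\frac13$ and $|\omega|\le\sqrt3$ on the disc $|v|\le\frac12$, and $H_n$ is analytic on a neighbourhood of this disc. The following lemma is a reformulation of \cite[Prop.~2.1 and Thm.~2.2]{PVa}.

\begin{lemma}\label{lem:coef}
For $n\ge1$ and $0\le k\le n$ one has $c_{n-1,k}=(2n-3)!!\,[v^k]H_n(v)$. In particular $[v^n]H_n(v)=0$.
\end{lemma}

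\begin{proof}
For $m\ge0$ define
\begin{equation}\label{eq:I}
I(m,k)=\sqrt{\frac2\pi}\int_0^\infty x^me^{-x^2/2}\,[z^k]\bigl(e^{xz-2z^2/3}\,\Phi(2z)\bigr)\,dx .
\end{equation}
The density of $\chi_n$ is $\sqrt{2/\pi}\,x^{2n-2}e^{-x^2/2}/(2n-3)!!$. Rescaling $x$ gives, for small $v$,
\[
(2n-3)!!\,H_n(v)=\sqrt{\frac2\pi}\int_0^\infty x^{2n-2}e^{-x^2p(v)/2}\,\Phi(2xv)\,dx .
\]
With $z=xv$, the coefficient of $v^k$ is $I(2n+k-2,k)$. Integration by parts shows that
\[
I(m,k)=(m-1)\,I(m-2,k)+I(m-1,k-1)\qquad(m\ge2),
\]
which is the recursion \eqref{eq:c} for $c_{n-1,k}$. Moreover $I(0,0)=1$ and $I(m,-1)=0$. The remaining boundary condition, $I(3k-2,k)=0$ for $k\ge1$, is proved in Appendix~\ref{app}.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $n$ be large, $0<r\le\frac12$ and $\lambda_r=\sqrt{2n}\,\omega(r)$. For $|\theta|\le\pi$,
\[
|H_n(re^{i\theta})|\le K\,p(r)^{1/2-n}\,\Phi(\lambda_r)\exp\Bigl(-\bigl(\gamma nr(1-2r)-K\lambda_r^{2/3}\bigr)\theta^2\Bigr).
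\]
\end{lemma}

\begin{proof}
Write $v=re^{i\theta}$ and suppose first that $\cos\theta\ge r$. Since $4/\omega^2=(1/v-1)^2+\frac13$, the number $\omega(v)$ can be purely imaginary only if $\re(1/v)=1$, that is, if $\cos\theta=r$. By continuity $\re\omega(v)\ge0$ on this arc. Hence
\[
|\Phi_n(\omega(v))|\le\Phi_n(\re\omega(v))\le K\,\Phi\bigl(\sqrt{2n}\,\re\omega(v)\bigr).
\]
The function $\theta\mapsto\re\omega(re^{i\theta})$ is even, with second derivative $O(r)$, and $\omega(r)\ge2r$. So $\sqrt{2n}\,\re\omega(v)=\lambda_r(1+O(\theta^2))$, and \eqref{eq:lip} bounds the last expression by $K\Phi(\lambda_r)\exp(K\lambda_r^{2/3}\theta^2)$. By \eqref{eq:modp}, $|p(v)|\ge p(r)\exp(\gamma r(1-2r)\theta^2)$. This proves the claim on the first arc.

Suppose next that $\cos\theta\le r$, so that $|\theta|\ge\pi/3$. By \eqref{eq:modp}, $|p(v)|$ increases with $|\theta|$ and equals $1-\frac43r^2$ at $\cos\theta=r$. Therefore
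\[
|p(v)|-\tfrac87r^2\ge p(r)+2r-\tfrac{80}{21}r^2\ge p(r)\bigl(1+\tfrac2{21}r\bigr).
\]
Lemma~\ref{lem:Phi}(i) gives $|H_n(v)|\le K(|p(v)|-\frac87r^2)^{1/2-n}\le Kp(r)^{1/2-n}e^{-\gamma nr}$. Finally, \eqref{eq:lip} with $z'=0$ gives $\Phi(\lambda_r)\ge\exp(-K\lambda_r^{2/3})$.
\end{proof}

\subsection{The uniform estimate}

The parameter $\delta$ of \eqref{eq:params} satisfies $k/\ell=(1-\delta)(1+2\delta)/(3\delta^2)$. Set $r=(1-\delta)/2$. Then
\begin{equation}\label{eq:saddle}
p(r)=\frac{1+\delta+\delta^2}{3}=\frac{n\delta^2}{\ell},\qquad
-\frac{r\,p'(r)}{p(r)}=\frac{(1-\delta)(1+2\delta)}{1+\delta+\delta^2}=\frac kn,\qquad \lambda_r=\lambda .
\end{equation}
Thus $r$ is a saddle point of $v^{-k}p(v)^{-n}$. Applying $r\frac{d}{dr}=-(1-\delta)\frac d{d\delta}$ to $-nrp'(r)/p(r)$, with $n$ fixed, gives
\[
b=\frac{3k\,\delta(2+\delta)}{(1+2\delta)(1+\delta+\delta^2)}.
\]
The orders of magnitude are
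\begin{equation}\label{eq:orders}
r\asymp k/n,\qquad \delta\asymp\sqrt{\ell/n},\qquad b\asymp k\delta,\qquad \lambda\asymp k/\sqrt n .
\end{equation}
By Stirling's formula, $(2n-3)!!\,p(r)^{1-n}\sim\sqrt2\,e^{-n}(2\ell/\delta^2)^{n-1}$. Also $k/r=2\ell(1+2\delta)/(3\delta^2)$. Hence, whenever $k\to\infty$,
\begin{equation}\label{eq:Salt}
2^kS(\ell,k)\sim(2n-3)!!\;\frac{r^{-k}\,p(r)^{1/2-n}}{\sqrt{2\pi b}}\;\Phi(\lambda)\,\Psi(\xi).
\end{equation}

\begin{theorem}\label{thm:w}
Uniformly, $w_k(\ell)\sim S(\ell,k)$. If $\xi$ is bounded, this is equivalent to
\begin{equation}\label{eq:airy}
w_k(\ell)\sim6^n\,(n-1)!\,(3n)^{-1/3}\,e^{a_1(3n)^{1/3}}\Ai(a_1+\xi).
\end{equation}
\end{theorem}

\begin{proof}
After passing to a subsequence, one of three cases occurs.

\emph{Case 1: $k$ is constant.} We have $H_n(y/2n)\to e^y$ locally uniformly in $y$. Lemmas~\ref{lem:w} and~\ref{lem:coef} give
\begin{equation}\label{eq:fixedk}
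2^kw_k(\ell)\sim\frac{(2n-3)!!\,(2n)^k}{k!}\sim\frac{\sqrt2\,e^{-\ell}(2\ell)^{\ell+2k-1}}{k!}.
\end{equation}
This is asymptotic to $2^kS(\ell,k)$, because $\delta=1-k/\ell+O(\ell^{-2})$, $\lambda\to0$ and $\xi\to\infty$.

\emph{Case 2: $k\to\infty$ and $\xi\to\infty$.} From \eqref{eq:orders}, separating $\ell\ge k$ from $\ell<k$, we obtain
\[
b\to\infty,\qquad \frac{k}{b^{3/2}}=O(k^{-1/2}+\xi^{-3/4})\to0,\qquad \frac{\lambda^{4/3}}{b}=O(\xi^{-1/2})\to0 .
\]
Apply Cauchy's formula on the circle $v=re^{i\theta}$ and substitute $\theta=t/\sqrt b$. The function $-ik\theta-n\log p(re^{i\theta})$ has first derivative $0$ and second derivative $-b$ at $\theta=0$, and third derivative $O(k)$. For fixed $t$, Lemma~\ref{lem:Phi}(ii) and (iii) give
\[
\frac{\Phi_n(\omega(v))}{\Phi(\lambda)}=\exp\Bigl(O\bigl(\lambda^{2/3}|t|/\sqrt b\bigr)+o(1)\Bigr)\to1 .
\]
Consequently $v^{-k}H_n(v)$, divided by $r^{-k}p(r)^{1/2-n}\Phi(\lambda)$, tends to $e^{-t^2/2}$. Since $nr(1-2r)\asymp b$ and $\lambda^{2/3}=o(b)$, Lemma~\ref{lem:circle} bounds this quotient by $Ke^{-\gamma t^2}$. Dominated convergence gives
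\[
[v^k]H_n(v)\sim r^{-k}p(r)^{1/2-n}\,\Phi(\lambda)/\sqrt{2\pi b}.
\]
As $\Psi(\xi)\to1$, the claim follows from \eqref{eq:Salt}.

\emph{Case 3: $\xi\to\xi_0\in[0,\infty)$.} Let $s=(3n)^{1/3}$, so that $\ell=\xi s$. We integrate over the circle $2v=(1-1/s)e^{it/s}$, $|t|\le\pi s$. Because $[v^n]H_n=0$,
\begin{equation}\label{eq:subtract}
[v^k]H_n(v)=\frac{2^{-\ell}\,\xi}{2\pi s}\int_{-\pi s}^{\pi s}\frac{(2v)^\ell-1}{\xi}\;v^{-n}H_n(v)\,dt .
\end{equation}
The subtraction keeps the relative error small when $\xi_0=0$. Fix $t$ and put $\tau=1-it$, so that $1-2v=\tau/s+O(s^{-2})$. We have
\[
6v\,p(v)=1-(1-2v)^3,\qquad \omega(v)^{2/3}=3^{1/3}\bigl(1-(1-2v)+O((1-2v)^2)\bigr).
\]
Together with \eqref{eq:spectral} and Lemma~\ref{lem:Phi}(iii), these give
\[
v^{-n}H_n(v)\sim2\sqrt{\pi n}\;6^ne^{a_1s}\,e^{\tau^3/3-a_1\tau}.
\]
The first factor of the integrand in \eqref{eq:subtract} tends to $(e^{-\xi_0\tau}-1)/\xi_0$, read as $-\tau$ if $\xi_0=0$. It is bounded by $K(1+|t|)$, since $|(2v)^\ell-1|\le\ell|2v-1|$. On this circle Lemma~\ref{lem:circle} has exponent $-(\gamma s^2-Ks)t^2/s^2$, so dominated convergence applies.

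Now $\frac1{2\pi}\int_{\mathbb R}e^{\tau^3/3-x\tau}dt=\Ai(x)$ and $\Ai(a_1)=0$. The limiting integral is therefore $\Ai(a_1+\xi_0)/\xi_0$, read as $\Ai'(a_1)$ if $\xi_0=0$, and it is positive. Thus
\begin{equation}\label{eq:case3}
[v^k]H_n(v)\sim2^{1-\ell}\sqrt{\pi n}\;6^n\,s^{-1}e^{a_1s}\Ai(a_1+\xi).
\end{equation}
With $(2n-3)!!\sim2^{n-1}(n-1)!/\sqrt{\pi n}$, this is \eqref{eq:airy}.

It remains to compare with \eqref{eq:Salt}. By \eqref{eq:saddle}, $\delta s\sim\sqrt\xi$. Hence $p(r)\to\frac13$, $b\sim2s^2\sqrt\xi$, and
\[
r^{-k}p(r)^{-n}=2^{-\ell}6^n\frac{(1-\delta)^\ell}{(1-\delta^3)^{n}}\sim2^{-\ell}6^ne^{-\frac23\xi^{3/2}},\qquad
\Phi(\lambda)\sim\sqrt{12\pi n}\;e^{a_1s-a_1\sqrt\xi}.
\]
Substituting these and \eqref{eq:PhiPsi} into \eqref{eq:Salt} gives $(2n-3)!!$ times the right-hand side of \eqref{eq:case3}.
\end{proof}

\subsection{Ratios and parallel edges}

\begin{lemma}\label{lem:ratio}
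Uniformly for $k\ge1$,
\begin{equation}\label{eq:rho}
\frac{w_{k-1}(\ell)}{w_k(\ell)}\sim\rho(\ell,k):=\frac{1-\delta^2}{2(2\ell+3k)}=\frac{3k\,\delta^4}{2\ell^2(1+2\delta)}.
\end{equation}
Moreover, for all $\ell\ge1$ and $0\le d\le k$,
\begin{equation}\label{eq:ratiobound}
w_{k-d}(\ell)\le(Kk/n^2)^d\,w_k(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Since $2\ell+3k=\ell(1+\delta)/\delta^2$, both expressions for $\rho$ equal $r\,p(r)/n$. For constant $k$, \eqref{eq:rho} follows from \eqref{eq:fixedk}.

Let $k\to\infty$. Fix $\ell$, regard $k$ as a real variable, and decrease it by one in \eqref{eq:Salt}. By stationarity in $r$, the derivative of $-k\log r-n\log p(r)$ with respect to $k$ is $-\log(r\,p(r))$. The quantities $r$, $p(r)$, $b$ and $\xi$ change by factors $1+o(1)$. So does $\Psi(\xi)$, because $\Psi(\xi)/\xi^{5/4}$ has a positive limit at $0$ and $\Psi(\infty)=1$. The number $\lambda=(\sqrt{9\ell+12k}-3\sqrt\ell)/\sqrt2$ changes by $O(n^{-1/2})$, so $\Phi(\lambda)$ changes by a factor $1+o(1)$. The ratio is therefore asymptotic to $2r\,p(r)/(2n-3)\sim\rho$.

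As $\rho\asymp k/n^2$, this proves \eqref{eq:ratiobound} for $d=1$ and large $n$. The finitely many other pairs are covered by enlarging $K$. For general $d$, iterate and use $n(n-1)\cdots(n-d+1)\ge(n/e)^d$.
\end{proof}

\begin{proposition}\label{prop:simple}
Uniformly, $W_k(\ell)\sim e^{-(1-\delta^2)/4}\,w_k(\ell)$.
\end{proposition}

\begin{proof}
By \eqref{eq:W},
\[
\frac{W_k(\ell)}{w_k(\ell)}=\sum_{j=0}^k\Bigl(-\frac12\Bigr)^j\binom{2\ell+3k-2j-2}{j}\frac{w_{k-j}(\ell)}{w_k(\ell)}.
\]
By \eqref{eq:ratiobound}, the $j$th term has modulus at most $(Kk/n)^j/j!$. If $k$ is bounded, the sum tends to $1$ and $\delta\to1$. If $k\to\infty$ and $\delta\to\delta_0$, then by \eqref{eq:rho} the $j$th term tends to $(-(1-\delta_0^2)/4)^j/j!$. Dominated convergence finishes the proof.
\end{proof}

\section{Symmetric networks}\label{sec:sym}

Call a network symmetric if it has a nontrivial automorphism. The defect $D_k(\ell)$ is the weighted number of pairs $(N,\sigma)$ with $N\in\cP_{\ell,k}$ and $\sigma\ne\mathrm{id}$. Take the quotient $Q$ of such a pair, with $Z=\emptyset$. It has no marks and has an edge of positive level. No edge of $Q$ leads from a splitter to a seam, since such an edge would lift to parallel pairs. We call a structure with these three properties \emph{reduced}.

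Suppressing the splitters and seams of a reduced structure $Q$ and forgetting the levels leaves a multinetwork $M$. We regard $Q$ as a \emph{decoration} of $M$. If $Q$ has cost $k$ and $M$ has $k-d$ reticulations, we call $d$ the \emph{excess} of the decoration.

\begin{lemma}\label{lem:decor}
Let $M$ be a multinetwork with at most $3n$ edges. Every decoration of $M$ has excess at least $2$. The decorations of excess $d$ have total weight at most $K^dn^{\lfloor d/2\rfloor}$. A decoration of excess $2$ raises to level $1$ exactly one of the following: one tree node (weight $\frac12$), one reticulation (weight $\frac12$), or one parallel pair with its two ends (weight $1$).
\end{lemma}

\begin{proof}
A \emph{block} of $Q$ is a connected component of the subgraph formed by the edges of positive level. Give an edge of level $i$ the value $2^i-1$. Define the gain of a vertex as the total value of its out-edges minus that of its in-edges. In the notation of Table~\ref{tab:kinds}, the gains of a tree node, a reticulation, a splitter and a seam are
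\[
2^i-1,\qquad -(2^i-1),\qquad 2^i,\qquad -2^i .
\]
The negative gains add up to $-d$. Within a block all gains are nonzero and their sum is zero. So if a block accounts for the part $d'$ of the excess, its positive gains add up to $d'$. It then has at most $2d'$ vertices and at most $3d'$ edges. Also $\mu(Q)\le2^d$, because $i\le2^i-1$.

In a topological order, the first vertex of a block is a splitter from level $0$, and the last is a seam to level $0$. If $d'=1$, these are its only vertices, which is excluded in a reduced structure. Hence $d'\ge2$, and there are at most $\lfloor d/2\rfloor$ blocks.

Let $T$ be the set of edges of $M$ that contain an edge of $Q$ of positive level. It has at most $3d$ elements and at most $\lfloor d/2\rfloor$ connected components. Each component is specified by a starting edge and a walk that traverses each of its edges twice. As degrees are at most three, there are at most $K^dn^{\lfloor d/2\rfloor}$ possibilities for $T$. Given $T$, list its edges in a fixed order and record the sequence of splitters and seams on each, with separators. This is a word of length at most $5d$ in three letters. It determines the decoration, since all levels can be read off starting from the root. This proves the bound.

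Let $d=2$. There is one block. Besides its first and last vertices it has one vertex of gain $1$ and one of gain $-1$. These cannot be a splitter and a seam, because the block is connected. A tree node and a seam give the first case of the lemma, and a splitter and a reticulation give the second. A tree node and a reticulation must, by acyclicity, be joined by a parallel pair, which is the third. The weights are read from Table~\ref{tab:kinds}.
\end{proof}

The first two cases lift to the crossed cherry and the twin reticulations of \cite{Batle}. For $k$ comparable to $\ell$ both contribute to the leading order.

\begin{theorem}\label{thm:defect}
One has $D_0(\ell)=D_1(\ell)=0$. Uniformly for $k\ge2$,
\[
D_k(\ell)=\tfrac12(\ell+2k)\,W_{k-2}(\ell)\,\bigl(1+O(1/n)\bigr),
\]
and the number of symmetric networks in $\cP_{\ell,k}$ is $2D_k(\ell)(1+O(1/n))$.
\end{theorem}

\begin{proof}
The first statement holds because the excess is at least $2$. By Lemma~\ref{lem:lift}, the pairs $(N,\sigma)$ whose quotient is a decoration of a given $M$ have weighted number at most $|\Aut(M)|^{-1}$ times the total weight of these decorations. By Lemma~\ref{lem:decor} and \eqref{eq:ratiobound}, for large $n$ the pairs of excess at least $3$ have weighted number at most
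\[
\sum_{d=3}^kK^dn^{\lfloor d/2\rfloor}w_{k-d}(\ell)\le w_{k-2}(\ell)\sum_{d\ge3}K^dn^{\lfloor d/2\rfloor-d+2}=O(w_{k-2}(\ell)).
\]

Consider excess $2$. If $M$ has a parallel pair, a decoration that lifts to a network must raise an end of that pair. At most three decorations do so, and such $M$ contribute $O(w_{k-2}(\ell))$ in total. If $M$ is a network, any of its $\ell+k-3$ tree nodes and $k-2$ reticulations may be raised, with weight $\frac12$. Every lift is then a network, and $\sigma$ is the transposition of the two vertices above the raised vertex. Hence
\[
D_k(\ell)=\tfrac12(\ell+2k-5)\,W_{k-2}(\ell)+O(w_{k-2}(\ell)).
\]
Proposition~\ref{prop:simple} gives $w_{k-2}(\ell)=O(W_{k-2}(\ell))$, which proves the estimate for $D_k(\ell)$.

We have also shown that the pairs in which $\sigma$ is neither the identity nor a transposition have weighted number $O(w_{k-2}(\ell))$. At least half the elements of $\Aut(N)$ are even permutations of the vertices. If $|\Aut(N)|\ge3$, the nontrivial even ones number at least $|\Aut(N)|/2-1\ge|\Aut(N)|/6$. So only $O(w_{k-2}(\ell))$ networks have three or more automorphisms. Every other symmetric network contributes exactly $\frac12$ to the defect.
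\end{proof}

\section{Asymptotic enumeration over the whole range}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\delta$ and $S(\ell,k)$ be given by \eqref{eq:params} and \eqref{eq:S}. As $\ell+k\to\infty$, uniformly over all $\ell\ge1$ and $k\ge0$,
\[
|\cP_{\ell,k}|=(1+o(1))\,e^{-(1-\delta^2)/4}\,S(\ell,k).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:defect}, Proposition~\ref{prop:simple} and \eqref{eq:ratiobound} give $D_k(\ell)/W_k(\ell)=O(k^2/n^3)=O(1/n)$. Hence $|\cP_{\ell,k}|\sim W_k(\ell)$. Now apply Proposition~\ref{prop:simple} and Theorem~\ref{thm:w}.
\end{proof}

If $k/\ell$ tends to a positive constant, then $\Psi(\xi)\to1$ and $\Phi(\lambda)\sim\sqrt{2\pi}\,\lambda\exp(2^{-1/3}a_1\lambda^{2/3})$. The formula is then elementary apart from the constant $a_1$. It also simplifies at the two ends of the range.

\begin{corollary}\label{cor:ends}
If $\ell\to\infty$ and $k=o(\ell^{2/3})$, then
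\begin{equation}\label{eq:sparse}
|\cP_{\ell,k}|\sim w_k(\ell)\sim\frac{\sqrt2\,e^{-\ell}(2\ell)^{\ell+2k-1}}{2^kk!}\;e^{5k^2/(3\ell)}\;\Phi\Bigl(\frac{\sqrt2\,k}{\sqrt\ell}\Bigr).
\end{equation}
If $\ell$ is fixed and $k\to\infty$, then, with $n=\ell+k$,
\begin{equation}\label{eq:dense}
|\cP_{\ell,k}|\sim W_k(\ell)\sim e^{-1/4}\Ai'(a_1)\;\ell\;6^n\,(n-1)!\,(3n)^{-2/3}\,e^{a_1(3n)^{1/3}}.
\end{equation}
\end{corollary}

\begin{proof}
Put $\kappa=k/\ell$. Then $\log(1/\delta)=\kappa-\frac56\kappa^2+O(\kappa^3)$, $\log\frac{1+2\delta}3=-\frac23\kappa+O(\kappa^2)$ and $\lambda=\sqrt{2\ell}\,\kappa(1+O(\kappa))$. Substitution into \eqref{eq:S}, together with \eqref{eq:lip}, gives \eqref{eq:sparse}. Formula \eqref{eq:dense} follows from \eqref{eq:airy}, since $\delta\to0$ and $\xi\to0$.
\end{proof}

\begin{corollary}\label{cor:sym}
Uniformly for $k\ge2$, the probability that a uniformly random network in $\cP_{\ell,k}$ is symmetric is asymptotic to
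\[
\frac{k(k-1)}{4\ell^3}\cdot\frac{3\delta^6(2+2\delta-\delta^2)}{(1+2\delta)^2}.
\]
It is asymptotic to $k(k-1)/(4\ell^3)$ if and only if $k=o(\ell)$, and it is asymptotic to $1/(18k)$ when $\ell=o(k)$.
\end{corollary}

\begin{proof}
Replacing $k$ by $k-2$ changes $\delta$ by $o(1)$, and $\rho(\ell,k-1)\sim(1-1/k)\rho(\ell,k)$. By Theorem~\ref{thm:defect}, Proposition~\ref{prop:simple} and Lemma~\ref{lem:ratio}, the probability is asymptotic to $(\ell+2k)(1-1/k)\rho(\ell,k)^2$. Now use \eqref{eq:rho} and $\ell+2k=\ell(2+2\delta-\delta^2)/(3\delta^2)$. The second factor in the statement is at most $9\delta^6/(1+2\delta)^2$, so it tends to $1$ only if $\delta\to1$, that is, if $k=o(\ell)$. For $\ell=o(k)$ one has $\delta^2\sim\ell/(3k)$.
\end{proof}

A network is tree-child if every vertex other than a leaf has a child that is not a reticulation. Let $TC_{\ell,k}$ be the number of such networks in $\cP_{\ell,k}$. It is zero for $k\ge\ell$. For $k<\ell$ the Pons--Batle identity \cite{PB,Lin} states that $TC_{\ell,k}=\ell!\,c_{\ell-1,k}/(\ell-k)!$.

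\begin{corollary}\label{cor:TC}
As $\ell\to\infty$, uniformly for $0\le k<\ell$,
\[
TC_{\ell,k}\sim\frac{2^k\,\ell!}{(\ell-k)!}\,S(\ell-k,k).
\]
As $\ell+k\to\infty$, uniformly over all $\ell\ge1$ and $k\ge0$,
\[
\frac{TC_{\ell,k}}{|\cP_{\ell,k}|}=e^{-2k^2/\ell}+o(1).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:w}, $TC_{\ell,k}=2^k\ell!\,w_k(\ell-k)/(\ell-k)!$. The first statement is thus Theorem~\ref{thm:w}.

If $k=O(\sqrt\ell)$, then \eqref{eq:sparse} gives $w_k(\ell-k)/w_k(\ell)\sim(2\ell)^{-k}e^{-3k^2/(2\ell)}$. Also $\ell!/(\ell-k)!\sim\ell^ke^{-k^2/(2\ell)}$, and the second statement follows in this case. If $k^2/\ell\to\infty$ and $k<\ell$, then \eqref{eq:wrec} gives $w_k(j)\ge(2j+3k-3)w_k(j-1)$, so
\[
\frac{TC_{\ell,k}}{w_k(\ell)}\le\prod_{j=\ell-k+1}^{\ell}\frac{2j}{2j+3k-3}\le\Bigl(1+\frac{3(k-1)}{2\ell}\Bigr)^{-k}\to0 .
\]
Since $|\cP_{\ell,k}|\asymp w_k(\ell)$, the proportion tends to $0$. For $k\ge\ell$ it equals $0$, and $e^{-2k^2/\ell}\to0$.
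\end{proof}

The last corollary sharpens the estimate of \cite{MSW} to an asymptotic equivalence. Following that paper, we delete the root and its edge and label all remaining vertices.

\begin{corollary}\label{cor:vertex}
The number of vertex-labelled networks with $2n-1$ vertices is asymptotic to
\[
e^{3/4}\Ai'(a_1)\,(2n-1)!\;6^n\,(n-1)!\,(3n)^{-2/3}\,e^{a_1(3n)^{1/3}}.
\]
The number of leaves of a uniformly random such network, minus one, converges in distribution to a Poisson variable of mean $1$.
\end{corollary}

\begin{proof}
The automorphism group acts freely on vertex labellings. So the number of these networks with $\ell$ leaves is $(2n-1)!\,W_{n-\ell}(\ell)/\ell!$, as in \cite{Batle}. By \eqref{eq:wrec}, $W_{n-\ell}(\ell)\le w_{n-\ell}(\ell)\le2^{\ell-1}w_{n-1}(1)$. Hence \eqref{eq:dense} may be summed over $\ell$ by dominated convergence, and $\sum_{\ell\ge1}\ell/\ell!=e$.
\end{proof}

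\section{Conclusions}\label{sec:concl}

Quotients by automorphisms are again networks of a simple kind, with levels on their edges, and deleting a leaf reduces them in only five ways. This yields an exact recursion for every number of reticulations. The same quotients show that symmetric networks form a proportion $O(k^2/(\ell+k)^3)$ of all networks. The asymptotic count is therefore a Pons--Batle number, divided by $2^k$ and corrected by a factor between $e^{-1/4}$ and $1$ for the exclusion of parallel edges. The resulting formula has two transition windows. One is at $k\asymp\sqrt\ell$, where tree-child networks cease to be typical, and the other is at $\ell\asymp k^{1/3}$.

Two refinements are not obtained here. The recursion for $|\cP_{\ell,k}|$ takes quasi-polynomial time, whereas \eqref{eq:W} computes the weighted count in polynomial time. We do not know whether the defect can also be computed in polynomial time. In addition, Theorem~\ref{thm:main} is a first-order statement, and we have not determined its rate of convergence.

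\appendix
\section{The boundary identity}\label{app}

We prove that the integral \eqref{eq:I} satisfies $I(3k-2,k)=0$ for $k\ge1$. Pons Viver \cite[Thm.~2.2]{PVa} derived an equivalent identity from a first-passage problem. The argument below uses only \eqref{eq:spectral} and formal series.

Let $R=-\zeta^{1/2}-\frac14\zeta^{-1}+\cdots$ be the asymptotic series of $\Ai'(\zeta)/\Ai(\zeta)$ as $\zeta\to+\infty$. It satisfies $R'+R^2=\zeta$. By \eqref{eq:spectral},
\[
\varphi(s):=\sum_{j\ge1}e^{a_js}=\frac{\Phi(\sqrt2\,s^{3/2})}{2\sqrt\pi\,s^{3/2}}=\sum_\nu\varphi_\nu s^{\nu-1},\qquad \nu\in\{-\tfrac12,1,\tfrac52,\dots\}.
\]
The Hadamard product of $\Ai$ gives $(\Ai'/\Ai)'(\zeta)=-\sum_j(\zeta-a_j)^{-2}=-\int_0^\infty s\,\varphi(s)e^{-\zeta s}ds$. Since $R$ has no constant term, Watson's lemma yields $R=\sum_\nu\varphi_\nu\Gamma(\nu)\zeta^{-\nu}$.

For $m\ge0$ and $s>0$ put
\[
\psi_m(s)=\int_0^\infty y^me^{-y^2s+ys^2-s^3/3}\,dy=(2s)^{-(m+1)/2}\int_0^\infty x^me^{-x^2/2+xz-2z^2/3}\,dx,
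\]
where $z=s^{3/2}/\sqrt2$. This is a Laurent series in $s^{1/2}$. The second expression shows that $I(3k-2,k)$ is a constant multiple of $[s^{-1}]\,\varphi\,\psi_{3k-2}$.

Let $L$ be the termwise map $s^{-\nu}\mapsto\zeta^{\nu-1}/\Gamma(\nu)$ for $\nu\in\frac12\mathbb Z$. It annihilates power series in $s$. It turns multiplication by $s$ into $d/d\zeta$, and $-d/ds$ into multiplication by $\zeta$. Put $U_m=L\psi_m$, a formal series in descending powers of $\zeta^{1/2}$. Comparing coefficients gives
\begin{equation}\label{eq:res}
[s^{-1}]\,\varphi\,\psi_m=[\zeta^{-1}]\,R\,U_m .
\end{equation}
Integration by parts in $y$ and differentiation in $s$ give
\[
m\psi_{m-1}-2s\psi_{m+1}+s^2\psi_m=-[m=0]\,e^{-s^3/3},\qquad
-\psi_m'=\psi_{m+2}-2s\psi_{m+1}+s^2\psi_m .
\]
Applying $L$, we obtain for $m\ge0$
\[
U_m''=2U_{m+1}'-mU_{m-1},\qquad U_{m+2}=\zeta U_m+mU_{m-1}.
\]

Set $Y_m=U_m'-U_{m+1}-RU_m$. These two relations and $R'+R^2=\zeta$ give $Y_{m+1}=Y_m'+RY_m$ and $Y_2=\zeta Y_0$. Therefore $Y_0''+2RY_0'=0$, and comparison of leading terms forces $Y_0'=0$. From $\psi_0\sim\frac12\sqrt{\pi/s}$ and $\psi_1\sim1/(2s)$ we get $U_0=\frac12\zeta^{-1/2}+\cdots$ and $U_1=\frac12+\cdots$. So the constant term of $Y_0$ is zero, and $Y_m=0$ for all $m$.

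Thus $RU_m=U_m'-U_{m+1}$. A derivative has no term in $\zeta^{-1}$. Neither does $U_{m+1}$, because $1/\Gamma(0)=0$. Hence \eqref{eq:res} vanishes, and so does $I(3k-2,k)$. \qed

\end{document}
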